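# The sharp Lam–Postnikov–Pylyavskyy inequality for hybrid Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kang and Liu proved that $H_{\lambda\vee\mu}H_{\lambda\wedge\mu}-H_\lambda H_\mu$ is Schur positive, where $H_\lambda(\mathbf x;\mathbf t,\mathbf w)$ is the hybrid Grothendieck polynomial. We determine all quadruples of partitions for which $H_{\lambda'}H_{\mu'}-H_\lambda H_\mu$ is Schur positive. When the $w_i$ are equal, we show that each such difference is positive even in the basis of stable Grothendieck polynomials. In particular, Speyer's theorem on Littlewood–Richardson coefficients holds in K-theory. The proof uses a new K-theoretic Littlewood–Richardson rule.

## 1. Introduction

Partitions are weakly decreasing infinite sequences ending in zeros. Primes never denote conjugation. The symbols $\vee,\wedge$ denote coordinatewise maximum and minimum.

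A *set-valued reverse plane partition* fills the boxes of $\lambda$ with nonempty finite sets of positive integers, so that the maximum of each box is at most the minima of the boxes to its right and below it. The *hybrid Grothendieck polynomial* $H_\lambda(\mathbf x;\mathbf t,\mathbf w)$ of [GKL1] is the sum of $\prod_i x_i^{r_i}t_i^{c_i}w_i^{e_i}$ over these fillings. Here $r_i$ counts the columns containing $i$, $c_i$ counts the boxes of row $i$ whose maximum equals the minimum of the box below, and $e_i$ counts the entries of row $i$ that are not minimal in their box.

We write
$$G_\lambda=H_\lambda(\mathbf x;\mathbf 0,(\beta,\beta,\dots))$$
for the stable Grothendieck polynomial, the generating function of set-valued tableaux [Bu]. At $\beta=0$ it is the Schur function $s_\lambda$, and it is Schur positive over $\mathbb N[\beta]$. So positivity in the $G_\nu$ implies Schur positivity. The dual stable Grothendieck polynomial is $g_\lambda=H_\lambda(\mathbf x;\mathbf 1,\mathbf 0)$.

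Write $(\lambda,\mu)\preceq(\lambda',\mu')$ if
$$\lambda+\mu=\lambda'+\mu'\quad\text{and}\quad \min(\lambda_i-\lambda_j,\ \mu_i-\mu_j)\le\min(\lambda'_i-\lambda'_j,\ \mu'_i-\mu'_j)\ \text{ for all } i,j. \tag{1}$$
Given the first condition, the second says that $\lambda'_i-\lambda'_j$ lies between $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$. Equivalently, $|\delta'_i-\delta'_j|\le|\delta_i-\delta_j|$, where $\delta=\lambda-\mu$ and $\delta'=\lambda'-\mu'$.

Two examples of $(\lambda',\mu')$ are the *join–meet pair* $(\lambda\vee\mu,\lambda\wedge\mu)$ and the *midpoint pair* $(\lceil\frac{\lambda+\mu}2\rceil,\lfloor\frac{\lambda+\mu}2\rfloor)$.

### Previous results

- Lam, Postnikov and Pylyavskyy [LPP] proved that $s_{\lambda'}s_{\mu'}-s_\lambda s_\mu$ is Schur positive for the join–meet and midpoint pairs. Speyer [Sp] proved their conjecture that (1) suffices. Le and Nguyen [LN] extended this to skew Schur functions.
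- Chan, Chen, Pak and Soskin [CCPS] proved a Schur positive four functions theorem. They obtained Schur positivity of the join–meet and midpoint differences for $G_\lambda$ and $g_\lambda$.
- Guo, Kang and Liu [GKL2, Theorem 1.5] proved Schur positivity of the join–meet difference for $H_\lambda$, and announced the midpoint case.
- Guo, Kang, Liu and Xiong [GKLX] proved the Thomas–Yong conjecture that $G_{\lambda\vee\mu}G_{\lambda\wedge\mu}-G_\lambda G_\mu$ is positive in the $G_\nu$. Their proof uses the geometric Satake equivalence.

### New results

**Theorem A.** *Let $\lambda,\mu,\lambda',\mu'$ be any partitions, and put $\mathcal D=H_{\lambda'}H_{\mu'}-H_\lambda H_\mu$. The following are equivalent.*

- **(a)** $(\lambda,\mu)\preceq(\lambda',\mu')$.
- **(b)** *Every Schur coefficient of $\mathcal D$ lies in $\mathbb N[\mathbf t,\mathbf w]$.*
- **(c)** *After setting all $w_i=\beta$, the coefficient of every $G_\nu$ in $\mathcal D$ lies in $\mathbb N[\mathbf t,\beta]$.*
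- **(d)** *The polynomial $\mathcal D(x_1,x_2,0,0,\dots;\mathbf t,\mathbf 0)$ has nonnegative coefficients.*

The implication (a)⇒(b) extends the main theorem of [GKL2] from the join–meet pair to all pairs satisfying (1). The converse shows that no further pair is possible.

The implication (a)⇒(c) is new even for the join–meet pair, where its case $\mathbf t=\mathbf 0$ is the theorem of [GKLX]. It is also new at $\mathbf t=\mathbf 0$ for general pairs, where it lifts Speyer's theorem to K-theory.

The method gives two more theorems. Buch's skew functions $G_{\lambda/\!/\rho}$ are defined by
$$G_\lambda(\mathbf y,\mathbf x)=\sum_\rho G_\rho(\mathbf y)\,G_{\lambda/\!/\rho}(\mathbf x). \tag{2}$$

**Theorem B.** *Regard a pair of partitions as a single vector, trailing zeros included. If $((\lambda,\rho),(\mu,\sigma))\preceq((\lambda',\rho'),(\mu',\sigma'))$, then the coefficient of every $G_\nu$ in*
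$$G_{\lambda'/\!/\rho'}\,G_{\mu'/\!/\sigma'}-G_{\lambda/\!/\rho}\,G_{\mu/\!/\sigma}$$
*lies in $\mathbb N[\beta]$.*

**Theorem C.** *Let $f_1,\dots,f_4$ be nonnegative functions on partitions with $f_1(\lambda)f_2(\mu)\le f_3(\lambda\vee\mu)f_4(\lambda\wedge\mu)$ for all $\lambda,\mu$. Put $F_i=\sum_\lambda f_i(\lambda)G_\lambda$. Then the coefficient of every $G_\nu$ in $F_3F_4-F_1F_2$ lies in $\mathbb R_{\ge0}[\beta]$.*

Theorem B is a K-theoretic version of [LN, Theorem 1.2]. At $\beta=0$, Theorem C is [CCPS, Theorem 1.6].

### Method and quoted results

We follow Speyer's strategy of writing a structure constant as a sum of symmetric, log-concave counting functions. The new ingredients are a product rule for the $G_\lambda$ (Section 3) and a change of variables that makes this rule symmetric (Section 4).

The idea of interleaving the rows of two tableaux comes from the shuffle tableaux of [NP, NNW]. Cancellation under a symmetrizer follows [St, IS]. Marked Gelfand–Tsetlin patterns appear in [MPS].

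Besides standard facts about Schur functions, we use three results.

**(I) The four functions theorem** [AD]. If nonnegative functions on a finite distributive lattice satisfy $f_1(a)f_2(b)\le f_3(a\vee b)f_4(a\wedge b)$ for all $a,b$, then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.

**(II) The bialternant formula** (see [IS]). If $\nu$ has at most $n$ parts, then
$$G_\nu(x_1,\dots,x_n)=\frac{\det\big(x_j^{\nu_i+n-i}(1+\beta x_j)^{i-1}\big)}{\prod_{i<j}(x_i-x_j)}.$$
Otherwise $G_\nu(x_1,\dots,x_n)=0$. Since $G_\nu$ is $s_\nu$ plus terms of higher degree, every symmetric power series has a unique, possibly infinite, expansion in the $G_\nu$. The coefficient of $G_\nu$ can be computed in any number $n\ge\ell(\nu)$ of variables.

**(III) The oscillating sequence formula** [GKL2, Corollary 3.5 and §6]. For $l\ge\max(1,\ell(\lambda))$,
$$H_\lambda=\sum\ \prod_{k=1}^{l}w_k^{|\gamma^k/\alpha^k|}\prod_{k=1}^{l-1}t_k^{|\gamma^{k+1}/\alpha^k|}\ s_{\gamma^1}.$$
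The sum is over sequences of partitions
$$\lambda=\alpha^l\subseteq\gamma^l\supseteq\alpha^{l-1}\subseteq\gamma^{l-1}\supseteq\dots\supseteq\alpha^1\subseteq\gamma^1$$
in which $\gamma^k/\alpha^k$ is a vertical strip and $\gamma^{k+1}/\alpha^k$ is a horizontal strip, both lying strictly below row $k$.

## 2. Balanced functions

Give each vector $z\in\mathbb Z^I$, with $I$ finite, an extra coordinate $z_*=0$. Define $\preceq$ on pairs of such vectors by (1), with $i,j\in I\cup\{*\}$. For partitions this agrees with the earlier definition.

A subset of $\mathbb Z^I$ is *alcoved* if it is defined by inequalities $z_i-z_j\ge c$ with $i,j\in I\cup\{*\}$. A function $E:\mathbb Z^J\to\mathbb N$ is a *fibre count* if
$$E(a)=\#\{y:(a,y)\in K\}$$
for some finite alcoved set $K$. It is *$\pi$-balanced* if in addition $E(a)=E(\pi-a)$ for all $a$.

The following lemma is due to Speyer [Sp]. We include a short proof.

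**Lemma 1.** *Let $E$ be a fibre count and let $(a,b)\preceq(a',b')$. Then $E(a)E(b)\le E(a')E(b')$. In particular, if $E$ is $(a+b)$-balanced, then $E(a)\le E(a')$.*

*Proof.* Let the coordinate $*$ take arbitrary integer values, and include it in $J$. Then $K$ and $E$ are invariant under adding the all-ones vector $\mathbf 1$, and the fibres remain finite.

The set $K$ is closed under $\vee$ and $\wedge$. So (I), applied to indicator functions of fibres, gives $E(c)E(c')\le E(c\vee c')E(c\wedge c')$. For $B\subseteq A\subseteq J$, apply this to $c+\mathbf 1$ and $c+\mathbf 1_A+\mathbf 1_B$ to get
$$E(c)\,E(c+\mathbf 1_A+\mathbf 1_B)\le E(c+\mathbf 1_A)\,E(c+\mathbf 1_B). \tag{3}$$

We may assume $E(a)E(b)>0$. Choose a coordinate minimizing $b_i-a_i$, and translate each of $a,b,a',b'$ by a multiple of $\mathbf 1$ to make that coordinate zero. Now $b-a\ge0$. Let $R=\max_i(b_i-a_i)$ and $A_k=\{i:b_i-a_i\ge k\}$. For $Q\subseteq[R]$, put $\psi_Q(s)=\#\{k\in Q:k\le s\}$ and
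$$a_Q=a+\psi_Q(b-a)=a+\sum_{k\in Q}\mathbf 1_{A_k},$$
where $\psi_Q$ acts coordinatewise.

By hypothesis, each coordinate difference of $a'-a$ lies between $0$ and the corresponding difference of $b-a$. Hence $a'=a_P$ and $b'=a_{[R]\setminus P}$ for some $P$.

Let $z,z'\in K$ lie over $a,b$. The coordinate differences of $z+\psi_Q(z'-z)$ lie between those of $z$ and $z'$, so this point belongs to $K$. Thus $E(a_Q)>0$ for all $Q$. The sets $A_k$ are nested, so (3) shows that $Q\mapsto\log E(a_Q)$ is submodular. Therefore $E(a_\emptyset)E(a_{[R]})\le E(a_P)E(a_{[R]\setminus P})$. ∎

## 3. A shuffle rule for products

### 3.1 Patterns

Fix $n,\ell\ge1$. A *pattern* consists of integers $T_{r,m}$, for $r\ge1$ and $0\le m\le n$, together with *marks* $\tau_{r,m}\in\{0,1\}$. Both vanish for $r>\ell$, and $\tau_{r,n}=0$. Writing $\tilde T=T-\tau$, we require
$$T_{r,m}\le T_{r,m+1},\qquad T_{r+1,m+1}\le\tilde T_{r,m}\qquad(0\le m<n). \tag{4}$$
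Then $\lambda=(T_{r,n})_r$ and $\rho=(T_{r,0})_r$ are partitions. We call $(\lambda,\rho)$ the *boundary*. The *weight* of the pattern is
$$\beta^{\sum\tau_{r,m}}\prod_{r}\prod_{m=1}^n x_m^{T_{r,m}-\tilde T_{r,m-1}}.$$

Patterns with boundary $(\lambda,\emptyset)$ encode the set-valued tableaux of shape $\lambda$ with entries at most $n$. The number $T_{r,m}$ counts the boxes of row $r$ with minimum at most $m$. The mark $\tau_{r,m}$ is $1$ when $m+1$ is a non-minimal entry in row $r$, necessarily in box $(r,T_{r,m})$. The second inequality in (4) is column strictness.

Cutting such a pattern at a fixed $m$ and comparing with (2) shows that $G_{\lambda/\!/\rho}(x_1,\dots,x_n)$ is the total weight of the patterns with boundary $(\lambda,\rho)$. By (2), it is a symmetric polynomial.

Let $(T,\tau)$ and $(U,\theta)$ be patterns, with $\tilde U=U-\theta$. Their *shuffle* $Z$ is given by
$$Z_{2r-1,m}=T_{r,m},\qquad Z_{2r,m}=U_{r,m},$$
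and likewise for $\tilde Z$. Its weight is the product of the two weights. For $j\le0$, set $Z_{j,m}=\tilde Z_{j,m}=M$, a constant larger than all boundary entries.

For $j\in\mathbb Z$ and $1\le m\le n-1$, define
$$p_{j,m}=\min(Z_{j,m+1},\tilde Z_{j-2,m-1}),\qquad d_{j,m}=p_{j,m}-\tilde Z_{j,m},$$
$$q_{j,m}=\max(Z_{j+2,m+1},\tilde Z_{j,m-1}),\qquad u_{j,m}=Z_{j,m}-q_{j,m}.$$
By (4) we have $d_{j,m},u_{j,m}\ge0$, and both vanish unless $1\le j\le2\ell$. Put
$$\eta_{j,m}=\sum_{i<j}u_{i,m}-\sum_{i\le j}d_{i,m}.$$
Call $Z$ *good* if all $\eta_{j,m}\ge0$, and *bad* otherwise. It suffices to check $1\le j\le 2\ell$.

Let $N_{j,m}=Z_{j,m}-\tilde Z_{j,m-1}$. The exponent of $x_m$ in the weight of $Z$ is $\nu_m(Z)=\sum_jN_{j,m}$. Since $q_{j,m}+p_{j+2,m}=Z_{j+2,m+1}+\tilde Z_{j,m-1}$, we have for all $j\in\mathbb Z$
$$N_{j,m}-u_{j,m}=N_{j+2,m+1}-d_{j+2,m}=Z_{j+2,m+1}-p_{j+2,m}\ \ge0. \tag{5}$$
Hence $\eta_{j,m}=\nu_m(Z)-\nu_{m+1}(Z)$ for large $j$. So $\nu(Z)$ is a partition when $Z$ is good.

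**Theorem 2.** *In the variables $x_1,\dots,x_n$,*
$$G_{\lambda/\!/\rho}\,G_{\mu/\!/\sigma}=\sum_{Z}\beta^{\sum\tau+\sum\theta}\,G_{\nu(Z)},$$
*where $Z$ runs over the good shuffles of patterns with boundaries $(\lambda,\rho)$ and $(\mu,\sigma)$.*

For example, take $\lambda=\mu=(1,1)$, $\rho=\sigma=\emptyset$ and $n\ge4$. Listing the sets in the four interleaved rows, the good shuffles are $(1,1,2,2)$, $(1,1,2,3)$, $(1,2,3,4)$, $(1,1,2,23)$ and $(1,12,3,4)$. So
$$G_{11}^2=G_{22}+G_{211}+G_{1111}+\beta G_{221}+\beta G_{2111}.$$

### 3.2 A selection lemma

To cancel the bad shuffles, we must choose one violated inequality in a stable way.

Fix integers $k_1,\dots,k_{n-1}$ with $k_m+k_{m+1}\le0$ for $1\le m\le n-2$. A *slice* is a sequence of integer pairs $(z_m,\tilde z_m)_{0\le m\le n}$ with $z_m-\tilde z_m\in\{0,1\}$. An index $m\in[1,n-1]$ *fails* if
$$\tilde z_m<\max(z_{m+1},\tilde z_{m-1})+k_m.$$

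**Lemma 3.** *One can select a failing index in every slice that has one, with the following property. If $m$ is selected, and $(z_m,\tilde z_m)$ alone is changed so that $m$ still fails, then $m$ is still selected.*

*Proof.* Put $y_n=z_n$, and $y_m=\max(z_m,\,y_{m+1}+k_m)$ for $m=n-1,\dots,1$. Say that $m\in[1,n-1]$ has

- *type L* if $\tilde z_m<\tilde z_{m-1}+k_m$ and $y_{m+1}\le\tilde z_{m-1}$;
- *type R* if $\tilde z_m<z_{m+1}+k_m$.

An index of either type fails. Select the least index of type L if there is one, and otherwise the greatest index of type R.

If no index has type R, then $y_i=z_i$ for all $i$. A failing $m$ then satisfies $z_{m+1}+k_m\le\tilde z_m<\tilde z_{m-1}+k_m$, so it has type L. Thus the rule always selects an index. We now check stability.

*Case 1: $m$ is the least index of type L.* The quantities in $z_{m+1}\le y_{m+1}\le\tilde z_{m-1}$ do not change. So failure of $m$ means $\tilde z_m<\tilde z_{m-1}+k_m$, and $m$ keeps type L.

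Suppose $m\ge2$. Both before and after the change,
$$y_m\le\tilde z_{m-1}+k_m.$$
Thus $y_m+k_{m-1}\le z_{m-1}$, and $y_{m-1}=z_{m-1}$. So $y_1,\dots,y_{m-1}$ do not change, and no index below $m-1$ acquires type L.

For the index $m-1$, the first inequality of type L implies the second, because it gives $y_m<\tilde z_{m-2}+k_{m-1}+k_m\le\tilde z_{m-2}$. The first inequality is unaffected by the change. So $m-1$ does not acquire type L either.

*Case 2: no index has type L, and $m$ is the greatest index of type R.* Here $y_i=z_i$ for $i>m$. Also $\tilde z_{m-1}<z_{m+1}$, since otherwise $m$ would have type L. So failure of $m$ means that $m$ has type R, and $m$ remains the greatest index of type R.

Before and after the change we have $y_m=z_{m+1}+k_m$, so no $y_i$ changes. Therefore only $m$ or $m+1$ could acquire type L. The index $m$ does not, because $y_{m+1}>\tilde z_{m-1}$. If $m+1\le n-1$, then $m+1$ does not, because
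$$\tilde z_m+k_{m+1}\le z_{m+1}-1+k_m+k_{m+1}\le\tilde z_{m+1}.\qquad∎$$

### 3.3 Proof of Theorem 2

**Step 1: the symmetrizer.** Define
$$\mathcal P(f)=\frac1{\prod_{i<j}(x_i-x_j)}\sum_{\omega\in S_n}\operatorname{sgn}(\omega)\ \omega\Big(f\cdot\prod_{i=1}^n x_i^{n-i}(1+\beta x_i)^{i-1}\Big).$$
By (II), $\mathcal P(x^\nu)=G_\nu$ for partitions $\nu$. In particular $\mathcal P(1)=1$, so $\mathcal P$ fixes symmetric polynomials. Moreover,
$$\mathcal P\big(x_{m+1}(1+\beta x_m)f\big)=0\quad\text{if $f$ is symmetric in }x_m,x_{m+1}, \tag{6}$$
because the expression being antisymmetrized is then symmetric in these two variables.

Apply $\mathcal P$ to $G_{\lambda/\!/\rho}G_{\mu/\!/\sigma}$, which is the total weight of all shuffles. It suffices to partition the bad shuffles into blocks whose total weights have the form in (6).

**Step 2: choosing a violation.** Give the entries $Z_{j,m},\tilde Z_{j,m}$ the *time* $j-m$. By its definition, $\eta_{j,m}$ depends only on entries of time at most $j-m$.

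For a bad $Z$, let $c$ be the least value of $j-m$ with $\eta_{j,m}<0$. Consider the slice $z_m=Z_{c+m,m}$, $\tilde z_m=\tilde Z_{c+m,m}$. For $j=c+m$, the identity $\eta_{j,m}=\eta_{j-1,m}+u_{j-1,m}-d_{j,m}$ reads
$$\eta_{j,m}=\tilde z_m-\max(z_{m+1},\tilde z_{m-1})-k_m,\qquad k_m:=p_{j,m}-Z_{j-1,m}-\eta_{j-1,m}.$$
So $m$ fails exactly when $\eta_{c+m,m}<0$. The numbers $k_m$ depend only on entries of time less than $c$.

Since $p_{j,m}\le Z_{j,m+1}$ and $p_{j+1,m+1}\le Z_{j-1,m}$, the minimality of $c$ gives
$$k_m+k_{m+1}\le-\eta_{j-1,m}-\eta_{j,m+1}\le0.$$
From now on, let $m$ be the index selected by Lemma 3, and let $j=c+m$. Note that $j\ge1$.

**Step 3: the blocks.** Call a row $i\ge1$ *open* if $Z_{i,m-1}>Z_{i+2,m+1}$, and *closed* otherwise. The *movable entries* of row $i$ are $Z_{i,m}$ and $\tilde Z_{i,m}$, together with $\tilde Z_{i,m-1}$ if the row is open. Whether a row is open does not depend on movable entries.

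The *block* of $Z$ consists of all shuffles that satisfy $\eta_{j,m}<0$ and differ from $Z$ only in movable entries of rows $i\ge j$.

Among these entries, $Z_{j,m}$ and $\tilde Z_{j,m}$ have time $c$, and all the others have later times. So every member of the block has the same $c$ and the same $k_1,\dots,k_{n-1}$. By Lemma 3 it has the same $m$, and hence the same block. Thus the blocks partition the bad shuffles.

**Step 4: the weight of a block.** Write $X=x_m$ and $Y=x_{m+1}$. The inequalities (4) that involve movable entries are among
$$Z_{i,m-1}\le Z_{i,m}\le p_{i,m},\qquad Z_{i+2,m+1}\le\tilde Z_{i,m}.$$
The number $p_{i,m}$ does not depend on movable entries. Indeed, if row $i-2$ is open, then $p_{i,m}=Z_{i,m+1}$ for both values of $\tilde Z_{i-2,m-1}$. Hence the movable entries of different rows can be chosen independently.

By (5), the weight of a shuffle in the block is a fixed monomial, symmetric in $X$ and $Y$, times
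$$\prod_i\beta^{\epsilon_i}X^{u_{i,m}}Y^{d_{i,m}}.$$
Here $\epsilon_i$ is the mark at $(i,m)$, plus the mark at $(i,m-1)$ if row $i$ is open.

Let $h_L=\sum_{d=0}^LX^{L-d}Y^d$, with $h_L=0$ for $L<0$. For $L\ge0$, put
$$\Gamma_L=h_L+\beta XYh_{L-1}=X^L+(1+\beta X)\sum_{d=1}^LX^{L-d}Y^d.$$
We sum the $i$th factor over all choices of the movable entries of row $i$.

- If the row is closed, the constraints are $Z_{i+2,m+1}\le\tilde Z_{i,m}\le Z_{i,m}\le p_{i,m}$, and $q_{i,m}=Z_{i+2,m+1}$. The sum is $\Gamma_L$ with $L=p_{i,m}-Z_{i+2,m+1}$.
- If the row is open, the constraints are $Z_{i,m-1}\le Z_{i,m}\le p_{i,m}$, both marks are free, and $q_{i,m}=\tilde Z_{i,m-1}$. With $L=p_{i,m}-Z_{i,m-1}$, the sum is $(1+\beta X)(1+\beta Y)h_L=\Gamma_L+\beta\Gamma_{L+1}$.

So the rows $i>j$ contribute symmetric factors. The rows $i<j$ are fixed, and contribute a symmetric monomial times $X^e$, where $e=\eta_{j-1,m}+u_{j-1,m}\ge0$.

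In row $j$, the condition $\eta_{j,m}<0$ keeps exactly the terms of $Y$-degree greater than $e$. For every $L\ge0$,
$$X^e\cdot(\text{terms of $\Gamma_L$ of $Y$-degree}>e)=Y(1+\beta X)\,(XY)^e\,h_{L-e-1}.$$
Hence the total weight of the block has the form in (6). ∎

## 4. The structure constants are sums of balanced functions

Fix $\ell$, a partition $\nu$, and $\pi\in\mathbb Z^{2\ell}$. For $(\lambda,\rho)\in\mathbb Z^{2\ell}$, put $(\mu,\sigma)=\pi-(\lambda,\rho)$.

If all four vectors are partitions, Theorem 2 shows that the coefficient of $G_\nu$ in $G_{\lambda/\!/\rho}G_{\mu/\!/\sigma}$ is
$$c(\lambda,\rho)\,\beta^{|\nu|-|\lambda|-|\mu|+|\rho|+|\sigma|},$$
where $c(\lambda,\rho)$ counts the good shuffles with $\nu(Z)=\nu$. Otherwise set $c(\lambda,\rho)=0$. The exponent of $\beta$ depends only on $\nu$ and $\pi$, and $c=0$ if it is negative.

**Theorem 4.** *The function $c$ is a finite sum of $\pi$-balanced functions.*

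Taking the last $\ell$ coordinates of $\pi$ to be zero forces $\rho=\sigma=\emptyset$. This gives the same statement for the products $G_\lambda G_\mu$ with $\lambda+\mu$ fixed.

*Proof.* Take $n\ge\max(1,\ell(\nu))$. There are finitely many pairs of patterns whose boundaries sum to $\pi$. We split the good pairs with $\nu(Z)=\nu$ into classes and treat each class separately.

**Step 1: fix the row contents.** Fix the numbers
$$C_{r,m}=N_{2r-1,m}+N_{2r,m}=T_{r,m}-\tilde T_{r,m-1}+U_{r,m}-\tilde U_{r,m-1}.$$
They determine $\nu(Z)$. For $1\le r\le\ell$ and $1\le m\le n-1$, put
$$\kappa_{r,m}=\sum_{i\le r}C_{i,m+1}-\sum_{i<r}C_{i,m},$$
and put $\kappa_{r,m}=0$ at all other positions. Call a position $v$ *active* if $\kappa_v>0$.

For $r,m$ in the stated range, (5) gives $\kappa_{r,m}=\sum_{j\le2r}d_{j,m}-\sum_{j\le2r-2}u_{j,m}$. Hence
$$\eta_{2r-1,m}=d_{2r,m}-\kappa_{r,m},\qquad\eta_{2r,m}=u_{2r-1,m}-\kappa_{r,m}.$$
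Since $u,d\ge0$, the shuffle is good if and only if every active $v=(r,m)$ satisfies
$$T_v-\kappa_v\ge\max(T_{r+1,m+1},\tilde T_{r,m-1}),\qquad \tilde U_v+\kappa_v\le\min(U_{r,m+1},\tilde U_{r-1,m-1}). \tag{7}$$
The term $\tilde U_{r-1,m-1}$ is omitted when $r=1$.

**Step 2: change variables.** Put
$$V_v=\begin{cases}\tilde U_v+\kappa_v,&v\text{ active},\\ U_v,&v\text{ inactive}.\end{cases}$$
Then $V\ge U$ everywhere, and $V=U$ on the boundary.

A *site* is a position $v=(r,m)$ with $1\le r\le\ell$ and $0\le m<n$. For a site $v$, write $a=(r,m+1)$ and $b=(r+1,m+1)$, and put
$$A=T_a-T_v,\quad A'=V_a-V_v,\quad B=T_v-T_b,\quad B'=V_v-V_b.$$
Conditions (4) for both patterns, together with (7), are equivalent to the following conditions at all sites:
$$\begin{array}{l|ll}
a\text{ inactive}&A\ge0,&A'\ge0\\
a\text{ active}&A\ge\kappa_a-\tau_v,&A'\ge\kappa_a-\theta_a\\
v\text{ inactive}&B\ge\tau_v,&B'\ge\theta_v\\
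v\text{ active}&B\ge\kappa_v,&B'\ge\kappa_v
\end{array}\tag{8}$$
For $T$, this holds because each inequality from (7) implies the corresponding one from (4), as $\kappa\ge1$ at active positions. For $U$, conditions (4) and (7) together say that $U_a\ge V_v$ and $\tilde U_v\ge V_b$ at every site. Expressing $U_a$ and $\tilde U_v$ through $V$ gives the last column.

Now also fix the array $W=T+V$, whose boundary is $\pi$. With $\kappa^+=\max(\kappa,0)$ and $[\,\cdot\,]$ denoting an indicator, the equation defining $C_a$ becomes
$$\tau_v+[a\text{ active}]\,\theta_a+[v\text{ inactive}]\,\theta_v=s_v, \tag{9}$$
where $s_v=C_a-W_a+W_v+\kappa_a^+-\kappa_v^+$ is a constant.

Thus the good shuffles with given $(C,W)$ correspond bijectively to the triples $(T,\tau,\theta)$ satisfying (8) and (9), where $V=W-T$.

**Step 3: sum over the marks.** Say that $v$ *owns* the marks that occur in its equation (9). Every mark at a site has exactly one owner. Indeed, $\tau_v$ is owned by $v$, while $\theta_{r,m}$ is owned by $(r,m)$ if that position is inactive, and by $(r,m-1)$ otherwise. The conditions (8) at $v$ involve only marks owned by $v$.

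For a given integer array $T$, the number of valid markings is therefore
$$\prod_v\big(\text{coefficient of }\xi^{s_v}\text{ in }\Phi_v\big), \tag{10}$$
where $\Phi_v$ is the sum of $\xi^{\text{sum of the owned marks}}$ over the choices of these marks that satisfy (8) at $v$.

Call a function of $T$ a *symmetric constraint* if it has the form
$$[\min(T_v-T_{v'},\,V_v-V_{v'})\ge k].$$
It is the indicator of an alcoved set that is invariant under $T\mapsto W-T$. Let $\mathcal S$ be the semiring generated by $\mathbb N[\xi]$ and the symmetric constraints. We show that each $\Phi_v$ can be replaced by an element of $\mathcal S$ without changing (10).

Put
$$f(P)=\xi[P\ge0]+[P\ge1],\qquad g(B)=[B\ge0]+\xi[B\ge1].$$
For all integers $P,P',B,B'$,
$$f(P)f(P')=f(\min(P,P'))\,f(P+P'),\qquad g(B)g(B')=g(\min(B,B'))\,g(B+B'). \tag{11}$$
Indeed, both sides vanish if the minimum is negative. Otherwise the maximum is positive exactly when the sum is.

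When $a$ is active, let $P=A-\kappa_a+1$ and $P'=A'-\kappa_a+1$. The sums $P+P'$ and $B+B'$ are determined by $(C,W)$, so both products in (11) lie in $\mathcal S$. There are four cases.

1. If $a$ and $v$ are inactive, then $\Phi_v=[\min(A,A')\ge0]\,g(B)g(B')$.
2. If $a$ is inactive and $v$ is active, then $\Phi_v=(1+\xi)\,[\min(A,A')\ge0]\,[\min(B,B')\ge\kappa_v]$.
3. If $a$ and $v$ are active, then $\Phi_v=f(P)f(P')\,[\min(B,B')\ge\kappa_v]$.
4. If $a$ is active and $v$ is inactive, then $\Phi_v=F(P,B)\,f(P')\,g(B')$, where
$$F(P,B)=[P\ge1][B\ge0]+\xi\,[P\ge0][B\ge1].$$

In the first three cases $\Phi_v\in\mathcal S$.

In the fourth case, $a$ is active and hence is itself a site. Let $b^*=(r+1,m+2)$. The last line of (8) at $a$ gives $T_a-T_{b^*}\ge\kappa_a$ and $V_a-V_{b^*}\ge\kappa_a$. We also have $T_{b^*}\ge T_b$ and $V_{b^*}\ge V_b$. This follows from the first two lines of (8) at $b$ if $r<\ell$, and all four entries are zero if $r=\ell$.

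So whenever (10) is nonzero, the symmetric constraint
$$\chi=[\min(T_a-T_b,\,V_a-V_b)\ge\kappa_a]=[P+B\ge1]\,[P'+B'\ge1]$$
equals $1$. We may therefore replace $\Phi_v$ by $\chi\Phi_v$.

For all integers with $P+B\ge1$, we have
$$(1+\xi)F(P,B)=f(P)g(B).$$
Both sides vanish if $P$ or $B$ is negative. Otherwise both equal $\xi(1+\xi)$ if $P=0$, both equal $1+\xi$ if $B=0$, and both equal $(1+\xi)^2$ if $P,B\ge1$. Applying this identity to $(P,B)$ and to $(P+P',B+B')$, and using (11), we get
$$\chi\Phi_v=\chi\,\frac{f(P)f(P')g(B)g(B')}{1+\xi}=\chi\,f(\min(P,P'))\,g(\min(B,B'))\,F(P+P',B+B').$$
The last factor lies in $\mathbb N[\xi]$ and does not depend on $T$. Hence $\chi\Phi_v\in\mathcal S$.

**Step 4: conclusion.** It follows that (10), as a function of $T$, is a finite sum of indicators of alcoved sets $K$ with $K=W-K$. Each $K$ is finite, because each of its points comes from a good shuffle.

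Count the points of $K$ with boundary $(\lambda,\rho)$. This is a fibre count, and it is $\pi$-balanced because $W$ has boundary $\pi$. Summing over the sets $K$ and the classes $(C,W)$ gives $c$. ∎

**Proof of Theorem B.** Apply Lemma 1 to each summand in Theorem 4. ∎

**Proof of Theorem C.** Fix $\nu$. Only pairs with $|\lambda|+|\mu|\le|\nu|$ contribute to the coefficient of $G_\nu$. Group them by $\pi=\lambda+\mu$, and write $\bar\lambda=\pi-\lambda$. Extend the $f_i$ by zero to all integer vectors.

By Theorem 4, it suffices to prove $\sum\varphi\le\sum\psi$ on the box $0\le\lambda\le\pi$, where
$$\varphi(\lambda)=f_1(\lambda)f_2(\bar\lambda)E(\lambda),\qquad\psi(\lambda)=f_3(\lambda)f_4(\bar\lambda)E(\lambda),$$
and $E$ is $\pi$-balanced.

Take any $\lambda,\gamma$ in the box. Apply the hypothesis to $(\lambda,\gamma)$ and to $(\bar\gamma,\bar\lambda)$, and apply Lemma 1 to $(\lambda,\gamma)\preceq(\lambda\vee\gamma,\lambda\wedge\gamma)$. Multiplying the three inequalities gives
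$$\varphi(\lambda)\,\varphi(\bar\gamma)\le\psi(\lambda\vee\gamma)\,\psi(\overline{\lambda\wedge\gamma}).$$
Now (I) gives $(\sum\varphi)^2\le(\sum\psi)^2$. ∎

This last argument adapts the Reuter–Lovász–Saks inequality; see [CCPS, Theorem 1.2].

## 5. Proof of Theorem A

### 5.1 A transfer principle

**Proposition 5.** *Let $K$ be a finite alcoved set of vectors $z=(\lambda(z),\alpha(z),y(z))$, where $\alpha(z)$ is a partition for all $z\in K$. Let $L$ be an integer linear map whose components are nonnegative on $K$, and let $\mathbf q$ be a list of indeterminates. Put*
$$F_\lambda=\sum_{z\in K,\ \lambda(z)=\lambda}\mathbf q^{L(z)}\,G_{\alpha(z)}.$$
*If $(\lambda,\mu)\preceq(\lambda',\mu')$, then the coefficient of every $G_\nu$ in $F_{\lambda'}F_{\mu'}-F_\lambda F_\mu$ lies in $\mathbb N[\mathbf q,\beta]$. The same holds with Schur functions in place of the $G$'s throughout.*

*Proof.* Let $\pi=\lambda+\mu$. Grouping pairs of points of $K$ by their sum $S$ gives
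$$F_\lambda F_{\pi-\lambda}=\sum_{S:\ \lambda(S)=\pi}\mathbf q^{L(S)}\sum_{\substack{z\in K\cap(S-K)\\ \lambda(z)=\lambda}}G_{\alpha(z)}\,G_{\alpha(S)-\alpha(z)}.$$
Fix $S$ and $\nu$. By Theorem 4, the coefficient of $G_\nu$ in the inner sum is a fixed power of $\beta$ times a finite sum of functions
$$\lambda\longmapsto\sum_{z\in K\cap(S-K),\ \lambda(z)=\lambda}E(\alpha(z)),$$
where each $E$ is $\alpha(S)$-balanced.

Such a function is a fibre count: adjoin to $K\cap(S-K)$ the variables and inequalities that define $E$. The involution $z\mapsto S-z$ shows that it is $\pi$-balanced. Lemma 1 now gives the first claim. Setting $\beta=0$ gives the second. ∎

### 5.2 (a) implies (b)

It suffices to work in $n$ variables, for each $n$. Choose $l\ge2$ and $R$ so that all four partitions fit in an $l\times R$ rectangle.

In (III), only sequences with $\ell(\gamma^1)\le n$ contribute. Removing a horizontal strip shortens a partition by at most one row, and the first row never changes. So we may restrict (III) to sequences of partitions inside an $(n+l)\times R$ rectangle.

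As $\lambda$ varies over partitions with at most $l$ parts, these sequences form a finite alcoved set. Besides the partition inequalities and the bounds, the conditions are
$$0\le\gamma^k_i-\alpha^k_i\le1,\qquad\gamma^{k+1}_{i+1}\le\alpha^k_i\le\gamma^{k+1}_i,$$
together with $\gamma_i^k=\alpha_i^k$ and $\gamma_i^{k+1}=\alpha_i^k$ for $i\le k$. The exponents of $t_k$ and $w_k$ are linear in these coordinates. The Schur version of Proposition 5 gives (b).

### 5.3 (a) implies (c)

Let $\lambda^-$ denote $\lambda$ with its first part deleted, and define $\mathbf t^-,\mathbf w^-$ similarly. Let $\mathcal B_a$ act termwise on Schur expansions, sending $s_\gamma$ to $s_{(a,\gamma)}$ if $\gamma_1\le a$, and to $0$ otherwise. Then
$$H_\lambda(\mathbf x;\mathbf t,\mathbf w)=\mathcal B_{\lambda_1}\Big[\prod_i(1+w_1x_i)\cdot H_{\lambda^-}\big((\mathbf x,t_1);\mathbf t^-,\mathbf w^-\big)\Big]. \tag{12}$$

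To see this, delete the first row, which always has length $\lambda_1$, from every partition in (III). The part of the sequence from $\alpha^l$ to $\gamma^2$ becomes an arbitrary sequence for $\lambda^-$. The step $\gamma^2\supseteq\alpha^1$ is the branching rule for adding the variable $t_1$. The step $\alpha^1\subseteq\gamma^1$ is the Pieri rule for multiplication by $\prod_i(1+w_1x_i)$, subject to $\gamma^1_2\le\lambda_1$.

Setting $\mathbf t=\mathbf 0$ and all $w_i=\beta$ in (12) gives
$$\mathcal B_a\Big[\prod_i(1+\beta x_i)\cdot G_\rho\Big]=G_{(a,\rho)}\qquad(\rho_1\le a). \tag{13}$$

We claim that, for $\ell(\lambda)\le l$,
$$H_\lambda(\mathbf x;\mathbf t,(\beta,\beta,\dots))=\sum_{\zeta^1,\dots,\zeta^l}G_{\zeta^1}(\mathbf x)\prod_{k=1}^{l-1}G_{\zeta^{k+1}/\!/(\zeta^k)^-}(t_k), \tag{14}$$
where $\zeta^k$ runs over the partitions with at most $l-k+1$ parts and with first part $\lambda_k$.

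For $l=1$, both sides equal $G_{(\lambda_1)}$. For the induction step, insert (14) for $\lambda^-$ into (12). By (2),
$$G_{\zeta^2}(\mathbf x,t_1)=\sum_{\rho\subseteq\zeta^2}G_\rho(\mathbf x)\,G_{\zeta^2/\!/\rho}(t_1).$$
Since $\rho_1\le\lambda_2\le\lambda_1$, equation (13) applies and gives (14) with $\zeta^1=(\lambda_1,\rho)$.

By Section 3.1 with $n=1$, each one-variable factor in (14) has the form
$$G_{\zeta/\!/\rho}(t)=\sum_{\tilde\rho}\beta^{|\rho|-|\tilde\rho|}\,t^{|\zeta|-|\tilde\rho|},$$
where the sum is subject to
$$\rho_r\le\zeta_r,\qquad \zeta_{r+1}\le\tilde\rho_r,\qquad 0\le\rho_r-\tilde\rho_r\le1.$$
So (14), for $\lambda_1\le R$, is a sum over a finite alcoved set with exponents that are linear and nonnegative. Apply Proposition 5, and then specialize $\mathbf q$ to $(t_1,\dots,t_{l-1},\beta)$. This gives (c).

### 5.4 The converse

Each of (b) and (c) implies (d): set $\mathbf w=\mathbf 0$ or $\beta=0$, and expand the Schur polynomials in monomials. It remains to prove that (d) implies (a).

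Write $(y_1,y_2,y_3,y_4,\dots)=(x_1,x_2,t_1,t_2,\dots)$. Then
$$H_\lambda(x_1,x_2;\mathbf t,\mathbf 0)=\sum_{\alpha\subseteq\lambda}\ \prod_{i\ge1}y_i^{\alpha_i}\,y_{i+1}^{\lambda_i-\alpha_i}, \tag{15}$$
where $\alpha$ runs over partitions.

This follows from (12) by induction on $\ell(\lambda)$. In two variables, $\mathcal B_as_\gamma$ vanishes unless $\gamma=(c)$ has at most one row. In that case it equals $\sum_{\alpha_1=c}^ax_1^{\alpha_1}x_2^{a-\alpha_1+c}$. The coefficient of $s_{(c)}$ in a symmetric function is the coefficient of $x^c$ in its specialization to one variable $x$. So only $H_{\lambda^-}(x,t_1;\mathbf t^-,\mathbf 0)$ is needed, and the induction hypothesis supplies it, with $c=\alpha_2$.

Assume (d). At $x_1=0$, the sum (15) is the single monomial $\prod_iy_{i+1}^{\lambda_i}$. A difference of two monomials has nonnegative coefficients only if they are equal. Hence $\lambda+\mu=\lambda'+\mu'$. Call this sum $\pi$.

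Let $r_{\lambda,\mu}(\omega)$ be the number of pairs of partitions $\alpha\subseteq\lambda$, $\gamma\subseteq\mu$ with $\alpha+\gamma=\omega$. By (15), the specialization of $H_\lambda H_\mu$ in (d) is
$$\sum_\omega r_{\lambda,\mu}(\omega)\prod_iy_i^{\omega_i}y_{i+1}^{\pi_i-\omega_i}.$$
Distinct $\omega$ give distinct monomials. So (d) gives $r_{\lambda,\mu}(\omega)\le r_{\lambda',\mu'}(\omega)$ for all $\omega$.

Fix $i<j$, put $k=\min(\lambda_i-\lambda_j,\mu_i-\mu_j)$, and take
$$\omega_p=\begin{cases}\pi_j+k,&p\le i,\\ \pi_j,&i<p\le j,\\ \pi_p,&p>j.\end{cases}$$
If $\alpha+\gamma=\omega$, then $\alpha_p=\lambda_p$ and $\gamma_p=\mu_p$ for $p\ge j$. Also $\alpha$ and $\gamma$ are constant on $[1,i]$ and on $[i+1,j]$, since both are weakly decreasing and their sum is constant there. Hence
$$r_{\lambda,\mu}(\omega)=\#\{(e,e')\in\mathbb N^2:\ e+e'=k,\ e\le\lambda_i-\lambda_j,\ e'\le\mu_i-\mu_j\}=k+1.$$

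The same counting formula holds for $r_{\lambda',\mu'}(\omega)$, with the same $k$. It reaches $k+1$ only if $k\le\lambda'_i-\lambda'_j$ and $k\le\mu'_i-\mu'_j$. This is (1) for $i<j$. Because the sums agree, the condition for $(j,i)$ is equivalent to that for $(i,j)$. So (a) holds, and Theorem A is proved. ∎

## 6. Two extensions that fail

**Unequal $w_i$ in (c).** One might hope for positivity in the refined basis $G^{\mathbf w}_\nu=H_\nu(\mathbf x;\mathbf 0,\mathbf w)$. Through degree three,
$$G_1^{\mathbf w}=s_1+w_1s_{11}+w_1^2s_{111},\qquad G^{\mathbf w}_2=s_2+w_1s_{21},\qquad G^{\mathbf w}_{11}=s_{11}+(w_1+w_2)s_{111}.$$
So although $((2),\emptyset)\preceq((1),(1))$, we have
$$(G^{\mathbf w}_1)^2-G^{\mathbf w}_2=G^{\mathbf w}_{11}+w_1G^{\mathbf w}_{21}+(w_1-w_2)G^{\mathbf w}_{111}+\cdots.$$

**Skew hybrid polynomials.** For the skew functions $H_{\lambda/\rho}$ of [GKL1], even the join–meet inequality is false. The shapes $(2,2)/(1,1)$ and $(3,1)/(2)$ have join $(3,2)/(2,1)$ and meet $(2,1)/(1)$. At $\mathbf w=\mathbf 0$ the difference is $s_1^4-(s_{11}+t_1s_1)s_1^2$, in which the coefficient of $t_1$ is $-s_1^3$.
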